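\documentclass[11pt,twoside]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ce}{\coloneqq}
\DeclareMathOperator{\LS}{LS}
\DeclareMathOperator{\FRAC}{FRAC}
\DeclareMathOperator{\STAB}{STAB}
\DeclareMathOperator{\diag}{diag}

\title[A Short Proof that $\LS_+$-Rank $|V(G)|/3$ is Attained]{A Short Proof that Stable Set Polytopes Attain Rank $|V(G)|/3$ for the Lov\'asz--Schrijver SDP Operator}
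\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We revisit the theorem of Au and Tun\c{c}el that the smallest graphs whose stable set polytopes need $\ell$ rounds of the Lov\'asz--Schrijver SDP operator $\LS_+$ have exactly $3\ell$ vertices. We give a short proof of this theorem, and of the general rank bound for stretched cliques behind it. One linear identity among seven stable sets, together with the Cauchy--Schwarz inequality, replaces the facet, decomposition and lifting arguments of the original proof. The certificates are explicit and apply to a larger class of graphs. As a by-product, we obtain for every $\ell \geq 1$ a vertex-transitive graph with $4\ell+8$ vertices and $\LS_+$-rank at least $\ell$.
\end{abstract}

\maketitle

\section{Introduction}\label{secIntro}

A lift-and-project operator tightens a relaxation of a $0,1$ program in rounds, and the number of rounds needed to reach the integer hull measures how hard the instance is for that operator. This paper concerns the hardest instances of the stable set problem for the semidefinite operator $\LS_+$ of Lov\'asz and Schrijver~\cite{LS91}.

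We begin with the definitions. Let $G$ be a simple graph. The \emph{stable set polytope} $\STAB(G)$ is the convex hull of the incidence vectors $\chi_S$ of the stable sets $S$ of $G$. It is contained in
\[
\FRAC(G) \ce \set{ x \in [0,1]^{V(G)} : x_v + x_w \leq 1 \text{ for all } \set{v,w} \in E(G)}.
\]
We work in $\mR^{\set{0} \cup V(G)}$, with unit vectors $e_0$ and $e_v$ for $v \in V(G)$. Let $C_0$ consist of the non-negative multiples of the vectors $(1,x)$ with $x \in \FRAC(G)$. For $r \geq 0$, let
\[
C_{r+1} \ce \set{ Ye_0 : Y \succeq 0,\ Ye_0 = \diag(Y),\ Ye_v, Y(e_0-e_v) \in C_r \text{ for all } v \in V(G)},
\]
where $Y \succeq 0$ means that $Y$ is symmetric and positive semidefinite. The relaxation produced by $r$ rounds of $\LS_+$ is $\LS_+^r(G) \ce \set{x : (1,x) \in C_r}$. These sets decrease with $r$ and contain $\STAB(G)$. The \emph{$\LS_+$-rank} $r_+(G)$ is the least $r$ with $\LS_+^r(G) = \STAB(G)$.

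Lipt\'ak and Tun\c{c}el bounded the rank in terms of the number of vertices.

\begin{theorem}[{\cite[Theorem 39]{LT03}}]\label{thmUpper}
Every graph $G$ satisfies $r_+(G) \leq \lfloor |V(G)|/3 \rfloor$.
\end{theorem}

Write $n_+(\ell)$ for the least number of vertices in a graph of $\LS_+$-rank $\ell$, so that $n_+(\ell) \geq 3\ell$. A graph with $3\ell$ vertices and rank $\ell$ is called \emph{$\ell$-minimal}. Lipt\'ak and Tun\c{c}el found a $2$-minimal graph and conjectured that there is an $\ell$-minimal graph for each $\ell$. The case $\ell=3$ is due to Escalante, Montelar and Nasini~\cite{EMN06}, and the case $\ell = 4$ to Au and Tun\c{c}el~\cite{AT24}. For general $\ell$, the bound $n_+(\ell) \leq 2\ell^2+\ell$ of Stephen and Tun\c{c}el~\cite{ST99} was improved to $16\ell$ in~\cite{AT23}. Au and Tun\c{c}el then settled the conjecture.

\begin{theorem}[\cite{AT25}]\label{thmMain}
For every positive integer $\ell$, we have $n_+(\ell) = 3\ell$.
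\end{theorem}

They deduced Theorem~\ref{thmMain} from a rank bound for a class of graphs called stretched cliques~\cite[Theorem 21]{AT25}, which is Corollary~\ref{corAT} below. Their later computer search~\cite{AT25b} produced many further $3$- and $4$-minimal graphs, but we know of no other proof for general $\ell$.

Here we give a short proof of both results. The only outside result we use is Theorem~\ref{thmUpper}, which supplies the inequality $n_+(\ell) \geq 3\ell$ just as it does in~\cite{AT25}. All rank lower bounds are proved from the definition of $\LS_+$.

The reader may keep the following family in mind. For $n \geq 3$, the graph $\cA_n$ has three vertices $1$, $2$, $n$, and a path $i_1 i_0 i_2$ for each $i$ with $3 \leq i \leq n-1$. With the convention that $i_1 = i_2 = i$ for $i \in \set{1,2,n}$, its remaining edges are
\[
\set{i_2, j_1}, \qquad 1 \leq i < j \leq n.
\]
See Figure~\ref{figA}. Up to relabelling, these are the graphs of the same name in~\cite{AT25}. We will see that $\cA_{\ell+2}$ is $\ell$-minimal.

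\begin{figure}[htbp]
\centering
\begin{tabular}{c@{\qquad\qquad}c}
\begin{tikzpicture}[scale=1.6,thick,every node/.style={circle,draw,minimum size=5mm,inner sep=0pt,font=\scriptsize}]
\node (a) at (210:1) {$1$};
\node (b) at (150:1) {$2$};
\node (c1) at (90:1) {$3_1$};
\node (c0) at (30:1) {$3_0$};
\node (c2) at (330:1) {$3_2$};
\node (z) at (270:1) {$4$};
\draw (a)--(b) (a)--(z) (b)--(z) (a)--(c1) (b)--(c1) (c1)--(c0) (c0)--(c2) (c2)--(z);
\end{tikzpicture}
&
\begin{tikzpicture}[scale=1.6,thick,every node/.style={circle,draw,minimum size=5mm,inner sep=0pt,font=\scriptsize}]
\node (a) at (220:1) {$1$};
\node (b) at (170:1) {$2$};
\node (c1) at (120:1) {$3_1$};
\node (c0) at (88:1) {$3_0$};
\node (c2) at (56:1) {$3_2$};
\node (d1) at (16:1) {$4_1$};
\node (d0) at (344:1) {$4_0$};
\node (d2) at (312:1) {$4_2$};
\node (z) at (270:1) {$5$};
\draw (a)--(b) (a)--(z) (b)--(z) (a)--(c1) (b)--(c1) (a)--(d1) (b)--(d1)
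(c1)--(c0) (c0)--(c2) (d1)--(d0) (d0)--(d2) (c2)--(d1) (c2)--(z) (d2)--(z);
\end{tikzpicture}
\\
$\cA_4$ & $\cA_5$
\end{tabular}
\caption{A $2$-minimal graph and a $3$-minimal graph}\label{figA}
\end{figure}

\subsection{The idea of the proof and an outline}

A stretched clique has a distinguished stable set $H$, its set of hubs, which is one vertex short of the maximum size $\alpha(G)$. Three ideas in our proof come from~\cite{AT25}. The witness is the sum of the maximum stable sets minus a small multiple of $H$. The certificate $Y$ is the corresponding signed sum of rank-one matrices, plus a correction term. The induction gives up one vertex of the underlying clique in each round.

The difference lies in the correction term. In~\cite[Lemma 13]{AT25} it is placed at the empty set, and the proof that $Y \succeq 0$ needs the inequality $\sum_v x_v \leq \alpha(G)$ to define a facet. That property can be lost during the induction. The original argument therefore combines a facet theorem from~\cite{AT24}, a decomposition of a stretched clique into a core and some edges, and a lifting of witnesses from the core along the star-homomorphisms of~\cite{AT24}. A lemma on interior points then restores the form of the witness.

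We place the correction at a set $T$ obtained from $H$ by deleting one suitable hub. The sets $H$ and $T$ have slacks $1$ and $2$ in the inequality above. With weights $-3$ and $1$, the total slack is $-3+2<0$, so the inequality is violated, while the total squared slack is $-3+4>0$, as semidefiniteness demands. The hub is chosen so that \emph{every} affine function vanishing on five particular maximum stable sets is twice as large at $T$ as at $H$. This one identity gives $Y \succeq 0$ and also restores the form of the witness. None of the four tools listed above is needed, and the whole induction takes place in a single graph.

Section~\ref{secCliques} defines stretched cliques and records the identity. Section~\ref{secRank} proves the rank bound. Section~\ref{secMinimal} deduces Theorem~\ref{thmMain} and treats vertex-transitive graphs, and Section~\ref{secOpen} poses two questions.

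\section{Stretched cliques and their forks}\label{secCliques}

Let $n \geq 3$ and $[n] \ce \set{1,\ldots,n}$. A \emph{stretched clique} is a graph $G$ with a partition of $V(G)$ into \emph{classes} $V_1, \ldots, V_n$ such that
\begin{itemize}
\item[(S1)] each $V_i$ is either a single vertex, or a \emph{stretched} class $\set{i_0,i_1,i_2}$, in which the \emph{wings} $i_1, i_2$ are non-adjacent and are the only neighbours in $G$ of the \emph{hub} $i_0$;
\item[(S2)] every two classes are joined by at least one edge.
\end{itemize}
Let $\cK_{n,d}$ be the set of stretched cliques with $n$ classes, $d$ of them stretched. Let $\hat{\cK}_{n,d} \subseteq \cK_{n,d}$ consist of those in which every two stretched classes are joined by exactly one edge.

In~\cite{AT25}, the graphs in $\cK_{n,d}$ are built from $K_n$ by stretching $d$ of its vertices in turn: the vertex $i$ is replaced by a path $i_1i_0i_2$, and each former neighbour of $i$ is joined to one or both of $i_1,i_2$. This operation preserves (S1) and (S2), and contracting a stretched class reverses it, so the two descriptions agree.

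Fix $G \in \cK_{n,d}$, and let $H$ be the stable set formed by its $d$ hubs. For $i \in [n]$, put
\[
S_i \ce (H \setminus V_i) \cup (V_i \setminus H).
\]
By (S1), this is a stable set of size $d+1$. As noted in~\cite{AT24,AT25}, no stable set is larger.

\begin{lemma}\label{lemAlpha}
Every stable set $S$ of $G$ has at most $d+1$ vertices.
\end{lemma}

\begin{proof}
We have $|S \cap V_i| \leq |H \cap V_i|$ unless $S \cap V_i = V_i \setminus H$, in which case $|S \cap V_i| = |H \cap V_i|+1$. Edges between classes avoid the hubs, so by (S2) the exception occurs for at most one $i$.
\end{proof}

For $S \subseteq V(G)$, let $\hat{S}$ be the column vector $(1,\chi_S)$. For $I \subseteq [n]$, let $\cS_I$ be the collection of stable sets $S$ of size $d+1$ such that $S \cap V_j = H \cap V_j$ for all $j \notin I$, and put
\[
u_I \ce \sum_{S \in \cS_I} \hat{S}.
\]
Note that $S_i \in \cS_I$ for $i \in I$, and that $\cS_J \subseteq \cS_I$ for $J \subseteq I$.

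A \emph{fork} is a triple of indices $(i,a,b)$ such that $V_i$ is stretched, $i_1$ has no neighbour in $V_a$, and $i_2$ has no neighbour in $V_b$. The three indices are distinct: $a,b \neq i$ by (S1), and $a \neq b$ by (S2). We say that $I$ \emph{contains} the fork if $i,a,b \in I$. (The facet condition used in~\cite{AT25} amounts to asking for a fork at every stretched class. We need only one fork at a time.)

\begin{lemma}\label{lemIdentity}
Suppose that $I$ contains a fork $(i,a,b)$, and let
\[
T \ce H \setminus \set{i_0}, \qquad
S_a' \ce (S_a \setminus \set{i_0}) \cup \set{i_1}, \qquad
S_b' \ce (S_b \setminus \set{i_0}) \cup \set{i_2}.
\]
Then $S_i, S_a, S_b, S_a', S_b'$ are five distinct members of $\cS_I$, and
\begin{equation}\label{eqIdentity}
2\hat{H} = \hat{T} + \hat{S}_i + \hat{S}_a + \hat{S}_b - \hat{S}_a' - \hat{S}_b'.
\end{equation}
\end{lemma}

\begin{proof}
The only neighbour of $i_1$ in $H \cup V_a$ is $i_0$, so $S_a'$ is stable. The same goes for $S_b'$. Hence all five sets lie in $\cS_I$. They are distinguished by their intersections with $V_i$, except for $S_a$ and $S_b$, which differ because $a \neq b$. Finally,
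\[
\hat{T} + \hat{S}_i - 2\hat{H} = e_{i_1} + e_{i_2} - 2e_{i_0} = (\hat{S}_a' - \hat{S}_a) + (\hat{S}_b' - \hat{S}_b). \qedhere
\]
\end{proof}

\begin{example}
In $\cA_4$ we have $H = \set{3_0}$, and $(3,4,1)$ is a fork. Here $T = \emptyset$, and the five sets of Lemma~\ref{lemIdentity} are the five maximum stable sets of the cycle $1, 3_1, 3_0, 3_2, 4$.
\end{example}

In $\hat{\cK}_{n,d}$, a small clique number $\omega(G)$ forces forks to appear.

\begin{lemma}\label{lemFork}
If $G \in \hat{\cK}_{n,d}$, then every $I \subseteq [n]$ with $|I| > \omega(G)$ contains a fork.
\end{lemma}

\begin{proof}
Suppose that $I$ contains no fork. Then for each $i \in I$, some vertex $w_i \in V_i$ has a neighbour in $V_j$ for every $j \in I \setminus \set{i}$. If $|V_i|=1$, this is (S2). If $V_i$ is stretched, one of the wings has this property, since otherwise there would be a fork.

Let $i,j \in I$ be distinct. If $V_i$ or $V_j$ is a single vertex, then $w_i$ and $w_j$ are adjacent by their choice. Otherwise, the unique edge between $V_i$ and $V_j$ contains both $w_i$ and $w_j$. Thus the vertices $w_i$ form a clique, and $|I| \leq \omega(G)$.
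\end{proof}

\section{Explicit certificates for the $\LS_+$-relaxations}\label{secRank}

We will repeatedly use the following fact, valid for every $r \geq 0$:
\begin{equation}\label{eqCone}
\text{$C_r$ is a convex cone containing $\hat{S}$ for every stable set $S$.}
\end{equation}
It follows by induction on $r$, because the conditions on $Y$ are preserved by non-negative combinations and are satisfied by $Y = \hat{S}\hat{S}^{\top}$. Call a non-negative combination of such vectors $\hat{S}$ a \emph{stable combination}. By~\eqref{eqCone}, adding a stable combination to a vector of $C_r$ gives a vector of $C_r$.

\begin{proposition}\label{propInduction}
Let $G \in \cK_{n,d}$ and $k \geq 3$, and suppose that every set of $k+1$ indices contains a fork. Then, for every $r \geq 0$ and every $I \subseteq [n]$ with $|I| \geq k+r$,
\[
5 \cdot 4^r\, u_I - \hat{H} \in C_r.
\]
\end{proposition}

\begin{proof}
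We use induction on $r$. For $r=0$, take three distinct indices $a,b,c \in I$. Then $\hat{S}_a + \hat{S}_b + \hat{S}_c - \hat{H} = 2(1,x)$, where $x$ equals $\frac12$ on $V_a \cup V_b \cup V_c$, equals $1$ on the hubs of the other classes, and equals $0$ elsewhere. The neighbours of those hubs have value $0$, so $x \in \FRAC(G)$. Adding a stable combination gives $5u_I - \hat{H} \in C_0$.

Now assume the claim for $r$, put $m \ce 5 \cdot 4^r$, and let $|I| \geq k+r+1$. Choose a fork $(i,a,b)$ in $I$, let $T, S_a', S_b'$ be as in Lemma~\ref{lemIdentity}, and define
\[
Y \ce 3m \sum_{S \in \cS_I} \hat{S}\hat{S}^{\top} + \hat{T}\hat{T}^{\top} - 3\hat{H}\hat{H}^{\top}.
\]
This matrix is symmetric, and
\begin{equation}\label{eqFirstColumn}
\diag(Y) = Ye_0 = 3m \sum_{S \in \cS_I} \hat{S} + \hat{T} - 3\hat{H}.
\end{equation}

\emph{Semidefiniteness.} Let $q$ be any vector. By~\eqref{eqIdentity} and the Cauchy--Schwarz inequality,
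\[
4 (q^{\top}\hat{H})^2 \leq \Bigl(1 + \frac{5}{15}\Bigr) \Bigl( (q^{\top}\hat{T})^2 + 15 \sum_{S} (q^{\top}\hat{S})^2 \Bigr),
\]
where $S$ runs over the five members of $\cS_I$ in Lemma~\ref{lemIdentity}. Multiplying by $\frac34$ and using $3m \geq 15$, we obtain $q^{\top}Yq \geq 0$.

\emph{The columns.} Let $v$ be a vertex, say $v \in V_j$. Split the terms of~\eqref{eqFirstColumn} into two groups, according to whether their sets contain $v$. The sums of the two groups are $Ye_v$ and $Y(e_0-e_v)$. The group without the term $-3\hat{H}$ sums to a stable combination. The other group includes the term $3m\hat{S}$ for every $S \in \cS_{I \setminus \set{j}}$, because these sets agree with $H$ on $V_j$. Its sum is therefore
\[
3\bigl( m\, u_{I \setminus \set{j}} - \hat{H} \bigr) + \text{a stable combination}.
\]
As $|I \setminus \set{j}| \geq k+r$, this lies in $C_r$ by the inductive hypothesis. So both $Ye_v$ and $Y(e_0-e_v)$ lie in $C_r$, and we conclude that $Ye_0 \in C_{r+1}$.

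\emph{The witness.} By~\eqref{eqIdentity} and~\eqref{eqFirstColumn},
\[
4m\, u_I - \hat{H} = Ye_0 + \bigl(\hat{S}_i + \hat{S}_a + \hat{S}_b\bigr) + \bigl( m\, u_I - \hat{S}_a' - \hat{S}_b' \bigr).
\]
Both brackets are stable combinations, so $4m\, u_I - \hat{H} \in C_{r+1}$.
\end{proof}

Taking $I = [n]$ gives the rank bound.

\begin{theorem}\label{thmRank}
Let $G \in \cK_{n,d}$ and $3 \leq k \leq n$, and suppose that every set of $k+1$ indices contains a fork. Then $u_{[n]} - \epsilon \hat{H} \in C_{n-k}$ for $0 < \epsilon \leq 1/(5 \cdot 4^{n-k})$. Moreover, the inequality $\sum_{v} x_v \leq d+1$ is not valid for $\LS_+^{n-k}(G)$, and $r_+(G) \geq n-k+1$.
\end{theorem}

\begin{proof}
The first claim follows from Proposition~\ref{propInduction} and~\eqref{eqCone}. Let $N \ce |\cS_{[n]}| \geq n$, and write $u_{[n]} - \epsilon \hat{H} = (N-\epsilon)(1,x)$. Then $x \in \LS_+^{n-k}(G)$, and
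\[
\sum_{v \in V(G)} x_v = \frac{N(d+1) - \epsilon d}{N - \epsilon} = d+1 + \frac{\epsilon}{N-\epsilon}.
\]
By Lemma~\ref{lemAlpha}, $x \notin \STAB(G)$.
\end{proof}

The vector $u_{[n]} - \epsilon\hat{H}$ is the witness called $v(G,\epsilon)$ in~\cite{AT25}. We thus recover all of~\cite[Theorem 21]{AT25}, now with an explicit range for $\epsilon$.

\begin{corollary}\label{corAT}
Let $G \in \hat{\cK}_{n,d}$ and $k \ce \max\set{3,\omega(G)}$. Then the conclusions of Theorem~\ref{thmRank} hold. In particular, $r_+(G) \geq n-k+1$.
\end{corollary}

\begin{proof}
By (S1), a clique with at least three vertices contains no hub and meets each class at most once. Hence $k \leq n$. Lemma~\ref{lemFork} provides the forks.
\end{proof}

\section{$\ell$-minimal graphs and vertex-transitive graphs}\label{secMinimal}

A graph in $\cK_{n,d}$ has $n+2d$ vertices, so a graph in $\cK_{\ell+2,\ell-1}$ has $3\ell$. Combining Theorem~\ref{thmUpper} with the case $k=3$ of Theorem~\ref{thmRank} and Corollary~\ref{corAT} gives the following. Its second statement is~\cite[Corollary 22]{AT25}.

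\begin{corollary}\label{corMinimal}
Let $\ell \geq 1$ and $G \in \cK_{\ell+2,\ell-1}$. If every set of four indices contains a fork, then $G$ is $\ell$-minimal. In particular, every $G \in \hat{\cK}_{\ell+2,\ell-1}$ with $\omega(G) \leq 3$ is $\ell$-minimal.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Let $n \ce \ell+2$, so that $\cA_n \in \cK_{\ell+2,\ell-1}$. Take four indices $b < c < i < a$. Then $3 \leq i \leq n-1$, so $V_i$ is stretched. In $\cA_n$, the wing $i_1$ has no neighbour in a later class and $i_2$ has none in an earlier class. Hence $(i,a,b)$ is a fork. By Corollary~\ref{corMinimal}, $\cA_n$ is $\ell$-minimal, so $n_+(\ell) \leq 3\ell$. Theorem~\ref{thmUpper} gives the reverse inequality.
\end{proof}

Au and Tun\c{c}el also constructed vertex-transitive graphs of rank at least $\ell$, with $4\ell+8$ vertices for odd $\ell$ and $4\ell+12$ vertices for even $\ell$~\cite[Theorem 28]{AT25}. Since Theorem~\ref{thmRank} allows several edges between two stretched classes, their construction extends to both parities.

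\begin{theorem}\label{thmTransitive}
For each $\ell \geq 1$, some vertex-transitive graph with $4\ell+8$ vertices has $\LS_+$-rank at least $\ell$.
\end{theorem}

\begin{proof}
Let $n \ce \ell+2$, and read indices modulo $n$. The graph $\cB_n$ consists of a $4$-cycle $i_1 i_0 i_2 i_3$ for each $i \in [n]$, together with the edges
\[
\set{i_1,j_2} \text{ and } \set{i_0,j_3}, \qquad j-i \in \set{1,\ldots,\lfloor n/2 \rfloor}.
\]
The following maps are automorphisms: the rotation $i_t \mapsto (i+1)_t$; the exchange $i_0 \leftrightarrow i_1$, $i_2 \leftrightarrow i_3$; and the reflection $i_1 \leftrightarrow (-i)_2$, $i_0 \leftrightarrow (-i)_3$. The group they generate is transitive on the vertices.

Deleting all the vertices $i_3$ leaves a graph $\cB_n' \in \cK_{n,n}$. Any four indices cut the cyclic order of $[n]$ into four arcs, at most one of which has length $n/2$ or more. So three of the four indices have the form $i-s$, $i$, $i+t$ with $0 < s,t < n/2$. Then $(i,i-s,i+t)$ is a fork of $\cB_n'$, and Theorem~\ref{thmRank} gives $r_+(\cB_n') \geq n-2 = \ell$.

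It remains to use the standard fact that an induced subgraph cannot have larger rank. Indeed, padding with zeros sends each cone $C_r$ of $\cB_n'$ into the corresponding cone of $\cB_n$, as one sees by induction on $r$ after adding zero rows and columns to $Y$. A point outside $\STAB(\cB_n')$ is sent to a point outside $\STAB(\cB_n)$. Hence $r_+(\cB_n) \geq \ell$.
\end{proof}

\section{Questions for future research}\label{secOpen}

We close with two questions suggested by the proof.

\begin{problem}
If $G \in \cK_{\ell+2,\ell-1}$ is $\ell$-minimal, must every set of four indices contain a fork?
\end{problem}

With Corollary~\ref{corMinimal}, a positive answer would characterize the $\ell$-minimal graphs in $\cK_{\ell+2,\ell-1}$. There are also $\ell$-minimal graphs outside this family~\cite{AT25b}, and our theorem says nothing about them.

\begin{problem}
How fast does $\max\set{\sum_v x_v : x \in \LS_+^{\ell-1}(\cA_{\ell+2})} - \ell$ decay as $\ell$ grows?
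\end{problem}

In the proof of Theorem~\ref{thmRank} we have $N \leq 2^{3\ell}$ for these graphs, so the gap is at least $2^{-O(\ell)}$. We have not tried to optimize the constants, and we do not know whether the gap is in fact exponentially small.

\end{document}
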